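\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\n}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of regularity for degenerate linear hyperbolic equations with strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino proved that a strong damping regularizes the solutions of a degenerate wave equation whose time-dependent propagation speed is smooth enough. We derive their theorem from one elementary estimate, valid on every interval where the speed is close to a polynomial. The argument is the same for all H\"older classes, and uses neither Glaeser type inequalities nor mollifiers.

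We also determine exactly when all solutions are continuous up to the initial time. This answers a question of the same authors, and corrects one case of their statement.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L80, 35L90, 35B65.
\end{abstract}


\section{Introduction}

Throughout this note $A$ is a nonnegative self-adjoint operator on a separable real Hilbert space $H$, whose norm we write as $|\cdot|$. Given $\delta>0$ and $\sigma\in(0,1/2]$, we study in $[0,T]$ the Cauchy problem
\begin{equation}
u''(t)+2\delta A^{\sigma}u'(t)+c(t)Au(t)=0,
\qquad
u(0)=u_{0},\quad u'(0)=u_{1},
\label{pbm}
\end{equation}
where the coefficient $c$ is nonnegative and of class $C^{k,\alpha}$.

Without damping, the natural setting for this problem is that of Gevrey spaces. This was shown by Colombini, De Giorgi and Spagnolo~\cite{dgcs} for strictly positive $c$, and by Colombini, Jannelli and Spagnolo~\cite{cjs} when $c$ may vanish. Recent developments can be found in~\cite{gg:fifty,ggr}. The damped equation was studied by Ghisi and Gobbino, in~\cite{gg:strict} for strictly positive $c$ and in~\cite{gg} for degenerate $c$. In the latter case they found two regimes.
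\begin{itemize}
\item If $(2+k+\alpha)\sigma>1$, and $c$ is not identically zero near the origin, data in $D(A^{\sigma})\times H$ produce solutions that are Gevrey regular for $t>0$. This is their main theorem~\cite[Theorem~3.1]{gg}. It also asserts continuity in $D(A^{\sigma})\times H$ at $t=0$ when $k\leq 1$, and the case $k\geq 2$ is posed there as an open problem.
\item If $(2+k+\alpha)\sigma<1$, suitable coefficients cause an instantaneous loss of infinitely many derivatives. We do not discuss this regime.
\end{itemize}

Our purpose is a simpler proof of the main theorem. The original one starts from Glaeser type inequalities, which for $k\geq 2$ amount to the absolute continuity of $c^{1/(k+\alpha)}$. It then constructs $C^{1}$ approximations of $c$, and concludes with an energy estimate in which $k=0$, $k=1$ and $k\geq 2$ are treated separately. Here we cut time into short intervals, replace $c$ on each of them by a Taylor polynomial, and show that across each interval the energy does not increase. Apart from Taylor's formula, we only need two facts about polynomials of degree at most $k$: they have a bounded number of intervals of monotonicity, and they form a finite dimensional space.

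The same proof gives continuity at $t=0$, for every $k$, provided that $c(t)=O(t^{1/\sigma-2})$. A rescaling shows that this condition is necessary when $A$ is unbounded. Hence the open problem has a negative answer. Moreover, the continuity asserted in~\cite{gg} fails in one case, namely $k=1$, $c'(0)>0$ and $\sigma<1/3$. In all other cases we recover the whole theorem (see Remark~\ref{rmk:compare}).

Several ingredients are borrowed. Energies containing a frequency-dependent substitute for $c$ come from~\cite{dgcs,cjs}, and were adapted to strong damping in~\cite{gg:strict,gg}. That an interval of monotonicity costs only a power of the frequency is a classical observation, which underlies the treatment of analytic coefficients in~\cite{cjs} and of monotone ones in~\cite{ggr}. Transferring properties of polynomials to smooth functions through Taylor's formula is also a familiar device, see~\cite{yomdin}. Together with finite dimensionality, it is used in~\cite{gg:roots} to prove higher order Glaeser inequalities. What we add is to apply this device directly to the energy, on intervals just long enough for the damping to absorb any power of the frequency.

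Section~\ref{sec:notation} fixes the notation and recalls the statement of~\cite{gg}. The results are stated in section~\ref{sec:main} and motivated in section~\ref{sec:heuristics}. Section~\ref{sec:proofs} contains the entire proof of the regularity theorem, and section~\ref{sec:counter} proves that the condition at $t=0$ is necessary.


\section{Notation and previous results}\label{sec:notation}

\subsection{Functional spaces and solutions}

By the spectral theorem~\cite[Theorem~VIII.4]{reed} we may assume that $H=L^{2}(X,d\xi)$ for some finite measure space, and that $A$ is the multiplication by $\lambda(\xi)^{2}$, with $\lambda(\xi)\geq 0$ measurable. The Gevrey space $\G_{s,\rho,\beta}(A)$ consists of all $f$ such that
$$\int_{X}(1+\lambda(\xi))^{4\beta}\exp\left(2\rho\lambda(\xi)^{1/s}\right)f(\xi)^{2}\,d\xi<+\infty,$$
and this integral is the square of the norm. For $\rho=0$ we obtain $D(A^{\beta})$.

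The \emph{solution} to (\ref{pbm}) is the function $u(t,\xi)$ obtained by solving, for each $\xi$,
\begin{equation}
v''(t)+2\delta\lambda^{2\sigma}v'(t)+\lambda^{2}c(t)v(t)=0
\label{ode}
\end{equation}
with $\lambda=\lambda(\xi)$, $v(0)=u_{0}(\xi)$ and $v'(0)=u_{1}(\xi)$. This is the unique ultradistributional solution considered in~\cite{dgcs,gg}, and only its regularity is at stake.

When the radius $\rho(t)$ is a continuous function on an interval $I$, we write
$$u\in C^{0}\left(I,\G_{(2\sigma)^{-1},\rho(t),\sigma}(A)\right)\cap C^{1}\left(I,\G_{(2\sigma)^{-1},\rho(t),0}(A)\right)$$
if $u\in C^{1}(I,H)$ and the pair $(e^{\rho(t)A^{\sigma}}u(t),e^{\rho(t)A^{\sigma}}u'(t))$ is continuous from $I$ to $D(A^{\sigma})\times H$. This implies the same regularity with a constant radius $\rho_{0}$ on every subinterval where $\rho(t)\geq\rho_{0}$.

\subsection{The theorem of Ghisi and Gobbino}

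The assumptions of~\cite[Theorem~3.1]{gg} are those of Theorem~\ref{thm:main} below, together with $c(0)=0$. Its conclusions are (\ref{th:sob}) and (\ref{th:gevrey}) for every $k$ and some $r>0$, and (\ref{th:closed}) for $k\in\{0,1\}$. All our references and comments concern the arXiv version of~\cite{gg}.


\section{Main results}\label{sec:main}

The amount of smoothing is measured by $C(t):=\int_{0}^{t}c(s)\,ds$.

\begin{thm}[Sobolev and Gevrey regularity]\label{thm:main}
Suppose that
\begin{itemize}
\item $c:[0,T]\to[0,\mu]$ is of class $C^{k,\alpha}$, where $\mu>0$, $k\in\n$ and $\alpha\in(0,1]$,
\item $C(t)>0$ for every $t\in(0,T]$,
\item $\delta>0$ and
\begin{equation}
\frac{1}{2+k+\alpha}<\sigma\leq\frac{1}{2}.
\label{hp:sigma}
\end{equation}
\end{itemize}

Then for every $(u_{0},u_{1})\in D(A^{\sigma})\times H$ the solution to (\ref{pbm}) satisfies the following.
\begin{enumerate}
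\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Sobolev regularity for $t>0$)}
\begin{equation}
u\in C^{0}\left((0,T],D(A^{\sigma})\right)\cap C^{1}\left((0,T],H\right).
\label{th:sob}
\end{equation}

\item \emph{(Gevrey regularity for $t>0$)} With $r:=\delta/(8(\delta^{2}+\mu))$,
\begin{equation}
u\in C^{0}\left((0,T],\G_{(2\sigma)^{-1},rC(t),\sigma}(A)\right)\cap C^{1}\left((0,T],\G_{(2\sigma)^{-1},rC(t),0}(A)\right).
\label{th:gevrey}
\end{equation}

\item \emph{(Continuity at $t=0$)} If there is a constant $K$ such that
\begin{equation}
c(t)\leq Kt^{1/\sigma-2}
\qquad
\forall t\in(0,T],
\label{hp:flat}
\end{equation}
then
\begin{equation}
u\in C^{0}\left([0,T],D(A^{\sigma})\right)\cap C^{1}\left([0,T],H\right).
\label{th:closed}
\end{equation}
\end{enumerate}
\end{thm}

For bounded $A$, conclusion (\ref{th:closed}) is trivial. For every other operator, condition (\ref{hp:flat}) cannot be weakened.

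\begin{thm}[Failure of continuity at $t=0$]\label{thm:converse}
Let $c$, $\delta$, $\sigma$ be as in Theorem~\ref{thm:main}. Suppose that $A$ is unbounded, and that (\ref{hp:flat}) holds for no $K$.

Then there is $u_{0}\in D(A^{\sigma})$ such that the solution with data $(u_{0},0)$ satisfies
$$\limsup_{t\to 0^{+}}|u'(t)|=+\infty.$$
\end{thm}

\begin{rmk}[Comparison with the original statement]\label{rmk:compare}
Let $c(0)=0$ and $k\in\{0,1\}$, and note that (\ref{hp:sigma}) means $0\leq 1/\sigma-2<k+\alpha$.
\begin{itemize}
\item If $k=0$, or if $k=1$ and $c'(0)=0$, then $c(t)=O(t^{k+\alpha})$. Thus (\ref{hp:flat}) holds, and so does (\ref{th:closed}).
\item If $k=1$ and $c'(0)>0$, then (\ref{hp:flat}) holds if and only if $\sigma\geq 1/3$.
\end{itemize}

Therefore Theorem~\ref{thm:main} contains~\cite[Theorem~3.1]{gg}, except for (\ref{th:closed}) when $k=1$, $c'(0)>0$, $\sigma<1/3$ and $A$ is unbounded. By Theorem~\ref{thm:converse}, that assertion is false. An example is $c(t)=t$, with $k=\alpha=1$ and $\sigma=3/10$.

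The discrepancy comes from the inequality $|c'|\leq \mathrm{const}\cdot c^{\alpha/(1+\alpha)}$, which is used in~\cite{gg} on the closed interval $[0,T]$. It is valid for restrictions of nonnegative $C^{1,\alpha}$ functions on the whole line, but $c(t)=t$ violates it at the origin.
\end{rmk}

\begin{rmk}[The open problem]
For every $k\geq 2$ the coefficient $c(t)=t^{2}$, with $1/(2+k+\alpha)<\sigma<1/4$, shows that (\ref{th:closed}) can fail. For the coefficient $c(t)=t^{30}$, the range $\sigma\leq 1/32$ is left undecided in~\cite[Remark~5.5]{gg}. When $A$ is unbounded, we find that (\ref{th:closed}) holds for all data if and only if $\sigma\geq 1/32$.
\end{rmk}

\begin{rmk}
Our proof uses the strict inequality in (\ref{hp:sigma}). It does not cover the case of equality with large $\delta$, which is mentioned in a remark of~\cite{gg} but is not part of the theorem.
\end{rmk}


\section{Heuristics}\label{sec:heuristics}

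At frequency $\lambda$ the damping acts at rate $b=\delta\lambda^{2\sigma}$, and (\ref{ode}) becomes
\begin{equation}
v''+2bv'+b^{2}a(t)v=0,
\label{ode-a}
\end{equation}
with $a=\lambda^{2}b^{-2}c$. Consider an interval of length $h=(\log\lambda)^{2}/b$. By (\ref{hp:sigma}), on such an interval $a$ is almost a polynomial of degree $k$, and there are two possibilities.
\begin{itemize}
\item If $a$ stays small, the equation is overdamped and a suitable energy is nonincreasing, however $a$ oscillates.
\item If $a$ is large somewhere, its few oscillations may multiply the energy by a power of $\lambda$. But a polynomial that is large somewhere is large on a fixed fraction of the interval. There the damping gains a power of $e^{-bh}=\lambda^{-\log\lambda}$, which prevails.
\end{itemize}

Inside an interval the energy may grow for a while. For this reason we lay out the intervals backwards, starting from the time at which we want the estimate. The only incomplete interval is then the one containing $t=0$, and this is where (\ref{hp:flat}) enters.


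\section{Proof of the regularity result}\label{sec:proofs}

We estimate the energy first across one interval, then from $0$ to $t$, and finally we integrate over the spectrum. The energy of a solution $v$ to (\ref{ode-a}) is
$$E:=(bv)^{2}+(v'+bv)^{2}.$$
It lies between $1/3$ and $3$ times $|v'|^{2}+b^{2}|v|^{2}$.

\begin{lemma}[Almost polynomial coefficients]\label{lemma}
For every $k\in\n$ there is $\kappa>0$ with the following property. Let $b>0$, let $I=[t_{0},t_{1}]$, and let $a:I\to[0,M]$ be continuous. Suppose that $p\leq a\leq p+1$ in $I$ for some polynomial $p$ of degree at most $k$.

Then every solution to (\ref{ode-a}) satisfies
\begin{equation}
E(t_{1})\leq\max\left\{1,M^{k+1}e^{-\kappa b|I|}\right\}\exp\left(-\frac{b}{2}\int_{I}\min\{a,1\}\,dt\right)E(t_{0}).
\label{th:lemma}
\end{equation}
\end{lemma}

\begin{proof}
The functions $x:=bv$ and $y:=v'+bv$ solve
$$x'=b(y-x),
\qquad
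y'=-by+b(1-a)x.$$
Set $g:=\max\{p,1\}$, $G:=\max_{I}g$ and $F:=gx^{2}+y^{2}$, so that $E\leq F\leq GE$. Outside a finite set we have
$$F'=g'x^{2}-2bF+2b(g+1-a)xy.$$
From $a-1\leq g\leq\max\{a,1\}$ we obtain $0\leq g+1-a\leq 2-\min\{a,1\}$. Since $2|xy|\leq F$, it follows that
$$F'\leq\left(\frac{|g'|}{g}-b\min\{a,1\}\right)F.$$
Either $p$ is constant, or $I$ splits into at most $k$ intervals on which $p$, and hence $g$, is monotone. In both cases $\int_{I}|g'|/g\leq k\log G$, and therefore
\begin{equation}
E(t_{1})\leq G^{k+1}e^{-J}E(t_{0}),
\qquad\text{where}\quad
J:=b\int_{I}\min\{a,1\}\,dt.
\label{est:GJ}
\end{equation}

If $G=1$ we are done. If $G>1$, then $G=\max_{I}p\leq M$, and also $G=\max_{I}|p|$ because $p\geq -1$. Differentiation is a bounded operator on the finite dimensional space of polynomials of degree at most $k$ on $[0,1]$. By rescaling, $|p'|\leq NG/|I|$ in $I$, where $N\geq 1$ depends only on $k$. Hence $a\geq p\geq G/2\geq 1/2$ on a subinterval of length $|I|/(2N)$ adjacent to a maximum point of $p$. Thus $J\geq b|I|/(4N)$, so that $G^{k+1}e^{-J/2}\leq M^{k+1}e^{-\kappa b|I|}$ with $\kappa:=1/(8N)$. Now (\ref{th:lemma}) follows from (\ref{est:GJ}).
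\end{proof}

\begin{prop}[High frequencies]\label{prop}
Let $c$, $\delta$, $\sigma$, $r$ be as in Theorem~\ref{thm:main}, and let $b:=\delta\lambda^{2\sigma}$. There are constants $\nu>1$ and $\Gamma$ such that, for every $\lambda\geq\nu$, every solution to (\ref{ode}) satisfies
\begin{equation}
E(t)\leq\Gamma\lambda^{2k+2}\exp\left(-4r\lambda^{2\sigma}C(t)\right)E(0)
\qquad
\forall t\in[0,T].
\label{th:prop}
\end{equation}
Under assumption (\ref{hp:flat}), the same holds without the factor $\lambda^{2k+2}$.
\end{prop}

\begin{proof}
Equation (\ref{ode}) is (\ref{ode-a}) with $a:=\lambda^{2}b^{-2}c$. For $\lambda>1$ we have $\delta^{-2}c\leq a\leq\mu\delta^{-2}\lambda^{2}$. In particular $\min\{a,1\}\geq c/(\delta^{2}+\mu)$, and so
\begin{equation}
\frac{b}{2}\int_{0}^{t}\min\{a,1\}\,ds\geq 4r\lambda^{2\sigma}C(t).
\label{est:C}
\end{equation}

Let $L$ be the $\alpha$-H\"older constant of $c^{(k)}$, and let $h:=(\log\lambda)^{2}/b$. We choose $\nu>1$ so that
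\begin{equation}
L\lambda^{2}b^{-2}h^{k+\alpha}\leq\frac{1}{2}
\qquad\text{and}\qquad
(\mu\delta^{-2}\lambda^{2})^{k+1}e^{-\kappa bh}\leq 1
\qquad
\forall\lambda\geq\nu.
\label{defn:nu}
\end{equation}
This is possible because both left-hand sides tend to $0$ as $\lambda\to+\infty$. The first is a constant times $\lambda^{2-2\sigma(2+k+\alpha)}(\log\lambda)^{2(k+\alpha)}$, where the exponent of $\lambda$ is negative by (\ref{hp:sigma}). In the second, $bh=(\log\lambda)^{2}$.

On any interval $I\subseteq[0,T]$ of length at most $h$, the Taylor polynomial $P$ of $c$ of order $k$ at the left endpoint satisfies $|c-P|\leq Lh^{k+\alpha}$. By the first inequality in (\ref{defn:nu}), Lemma~\ref{lemma} applies in $I$ with $p:=\lambda^{2}b^{-2}P-1/2$.

Given $t\in(0,T]$, write $t=\tau+nh$ with $\tau\in(0,h]$ and $n\in\n$, and split $[0,t]$ into $[0,\tau]$ followed by $n$ intervals of length $h$. On these $n$ intervals the maximum in (\ref{th:lemma}) equals $1$, by the second inequality in (\ref{defn:nu}). Multiplying the $n+1$ estimates, and using (\ref{est:C}), we find
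$$E(t)\leq\max\left\{1,M^{k+1}e^{-\kappa b\tau}\right\}\exp\left(-4r\lambda^{2\sigma}C(t)\right)E(0),
\qquad
M:=\max_{[0,\tau]}a.$$

Since $M\leq\mu\delta^{-2}\lambda^{2}$, this proves (\ref{th:prop}). If (\ref{hp:flat}) holds, then from $\lambda^{2}=(b/\delta)^{1/\sigma}$ we obtain
$$M\leq K\lambda^{2}b^{-2}\tau^{1/\sigma-2}=K\delta^{-1/\sigma}(b\tau)^{1/\sigma-2}.$$
The exponent $1/\sigma-2$ is nonnegative, so $M^{k+1}e^{-\kappa b\tau}$ is bounded independently of $\lambda$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $\lambda$ for $\lambda(\xi)$, and set
$$\mathcal{E}(t,\xi):=|\partial_{t}u(t,\xi)|^{2}+(1+\lambda)^{4\sigma}|u(t,\xi)|^{2}.$$
By assumption $\mathcal{E}(0,\cdot)$ is integrable. We claim that for every $t_{*}\in(0,T)$ there is a constant $\Gamma_{*}$ such that
\begin{equation}
\exp\left(2r\lambda^{2\sigma}C(t)\right)\mathcal{E}(t,\xi)\leq\Gamma_{*}\,\mathcal{E}(0,\xi)
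\qquad
\forall t\in[t_{*},T],\quad\forall\xi\in X,
\label{est:dom}
\end{equation}
and that $t_{*}=0$ is allowed under assumption (\ref{hp:flat}).

Where $\lambda<\nu$ the coefficients of (\ref{ode}) are uniformly bounded, and Gronwall's lemma gives (\ref{est:dom}) in the whole of $[0,T]$. Where $\lambda\geq\nu$ the energies $\mathcal{E}$ and $E$ are equivalent, uniformly in $\lambda$, and we apply Proposition~\ref{prop}. Under assumption (\ref{hp:flat}) the claim is immediate. In general it follows because $C(t)\geq C(t_{*})>0$, so that $\lambda^{2k+2}\exp(-2r\lambda^{2\sigma}C(t))$ is uniformly bounded.

For each $\xi$ the function $u(\cdot,\xi)$ is of class $C^{1}$. By (\ref{est:dom}) and dominated convergence, the pair $(e^{rC(t)A^{\sigma}}u,e^{rC(t)A^{\sigma}}\partial_{t}u)$ is continuous from $[t_{*},T]$ to $D(A^{\sigma})\times H$, and so is $(u,\partial_{t}u)$. By the mean value theorem, (\ref{est:dom}) also dominates the difference quotients of $u$, and hence $\partial_{t}u$ is the derivative of $u$ in $H$. This proves all three statements.
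\end{proof}


\section{Counterexamples}\label{sec:counter}

We now prove Theorem~\ref{thm:converse}, which played no role in the previous section. We use the classical time scale of undamped equations with a power-like coefficient (see for instance~\cite[Section~2.1]{ggr}), and the standard passage from large components to an unbounded solution (see~\cite[Section~2]{gg:fifty}).

\paragraph{\textmd{\textit{Growth of components}}}

Every integer $j$ with $0\leq j<1/\sigma-2$ satisfies $j\leq k$, because $1/\sigma-2<k+\alpha$. If $c^{(j)}(0)$ vanished for all these $j$, Taylor's formula would give (\ref{hp:flat}). Hence, for one of them and for some $c_{*}>0$,
$$c(t)=c_{*}t^{j}+o(t^{j})
\qquad
\text{as }t\to 0^{+}.$$
Set $\omega:=\lambda^{2/(j+2)}$. Since $j+2<1/\sigma$, we have $\lambda^{2\sigma}/\omega\to 0$ as $\lambda\to+\infty$.

Let $v_{\lambda}$ solve (\ref{ode}) with $v_{\lambda}(0)=1$ and $v_{\lambda}'(0)=0$. For large $\lambda$ the function $V_{\lambda}(s):=v_{\lambda}(s/\omega)$ is defined in $[0,1]$, where it solves
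$$V_{\lambda}''+\frac{2\delta\lambda^{2\sigma}}{\omega}V_{\lambda}'+\omega^{j}c(s/\omega)V_{\lambda}=0,
\qquad
V_{\lambda}(0)=1,\quad V_{\lambda}'(0)=0.$$
The two coefficients converge uniformly to $0$ and to $c_{*}s^{j}$. Thus $V_{\lambda}$ converges in $C^{1}([0,1])$ to the solution $V$ of $V''+c_{*}s^{j}V=0$ with the same data. As $V$ is not constant, $V'(s_{0})\neq 0$ for some $s_{0}\in(0,1]$. Consequently
\begin{equation}
\frac{|v_{\lambda}'(s_{0}/\omega)|}{(1+\lambda)^{2\sigma}}=\frac{\omega\,|V_{\lambda}'(s_{0})|}{(1+\lambda)^{2\sigma}}\to+\infty
\qquad
\text{as }\lambda\to+\infty.
\label{est:growth}
\end{equation}

\paragraph{\textmd{\textit{Choice of the initial datum}}}

Since $A$ is unbounded, so is the essential range of $\lambda(\xi)$. By (\ref{est:growth}) there are an increasing sequence $\lambda_{n}\to+\infty$ in this range, and times $t_{n}\to 0^{+}$, such that
$$|v_{\lambda}'(t_{n})|>n^{2}(1+\lambda)^{2\sigma}$$
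for $\lambda=\lambda_{n}$ and $n\geq 1$. By continuity, the inequality persists for $\lambda$ in a bounded neighborhood $U_{n}$ of $\lambda_{n}$, and we can take these neighborhoods pairwise disjoint.

The set $\{\xi:\lambda(\xi)\in U_{n}\}$ has positive measure, and so it supports a function $f_{n}$ with norm $1/n$ in $D(A^{\sigma})$. Then $u_{0}:=\sum_{n\geq 1}f_{n}$ belongs to $D(A^{\sigma})$. The solution with data $(u_{0},0)$ is $u(t,\xi)=v_{\lambda(\xi)}(t)u_{0}(\xi)$, and it satisfies
$$|u'(t_{n})|\geq n^{2}\|f_{n}\|_{D(A^{\sigma})}=n
\qquad
\forall n\geq 1.$$
This proves Theorem~\ref{thm:converse}.\qed


\end{document}
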